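\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[letterpaper, margin=1in]{geometry}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\entry}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title[]{A model of arithmetic with no minimal cofinal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every model of $\PA$ (Peano Arithmetic) has a minimal elementary end
extension, by a theorem of Gaifman, and every countable nonstandard model of
$\PA$ has a minimal cofinal extension, by a theorem of Blass (1974). Kossak
and Schmerl asked whether countability can be dropped from Blass's theorem.
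Our main result (Theorem 4.9) shows in $\mathsf{ZFC}$ that it cannot: every
countable nonstandard model of $\PA$ has a cofinal extension of cardinality
$\aleph_1$ that has no minimal cofinal extension.
\end{abstract}
\maketitle

\head{1.~INTRODUCTION}

A proper elementary extension of a model $\M$ of $\PA$ is \textit{minimal} if
each of its new elements generates it over $\M$. By Gaifman's splitting
theorem such an extension is either an end extension or a cofinal extension.
Gaifman \cite{Gaifman} showed that minimal end extensions always exist, and
Blass \cite{Blass74} showed that minimal cofinal extensions exist when $\M$
is countable and nonstandard. Schmerl \cite{Schmerl} later found that in the
countable case they exist in great variety.\medskip

The proofs of the two existence theorems differ in an important respect.
Gaifman builds a definable type, so he can deal with all instances of a
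formula at once, and the size of $\M$ plays no role. A bounded type that is
definable is already realized in $\M$. In the cofinal case one therefore has
to deal with the definable functions one at a time, and this is where
countability is used. Whether \textit{every} nonstandard model of $\PA$ has a
minimal cofinal extension is one of the twenty questions that close the
monograph of Kossak and Schmerl \cite[Chapter 12]{KS}. As far as we know, not
even the consistency of a counterexample had been established. We give a
counterexample in $\mathsf{ZFC}$, of the least possible cardinality and for
every completion of $\PA$. It is obtained from two constructions.\medskip

The first construction (Theorem 3.3) produces an arithmetically closed family
$\X$ of $\aleph_1$ subsets of $\omega$ that carries no Q-point. A model with
standard system $\X$ has no minimal extension that fills the standard cut.
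The construction starts from the Blass--Laflamme analysis of filters under
$\mathfrak{u}<\mathfrak{g}$ \cite{BL}, and removes this hypothesis by
absoluteness, in the manner of Shelah \cite{Shelah78}. The closest earlier
results are Miller's theorem that consistently there are no Q-points
\cite{Miller}, and the families of Enayat \cite{Enayat08} and Shelah
\cite{Shelah11} that carry no ultrafilters of certain other special
kinds.\medskip

The second construction (Theorem 4.1) realizes any arithmetically closed
family of size at most $\aleph_1$ as the standard system of a model $\M$
whose minimal cofinal extensions, if there are any, all fill the standard
cut. The generators of $\M$ include random lists of sets, each of which hides
a few entries copied from every earlier list of the same kind. Suppose $c$
lies in a cofinal extension that adds no small numbers. Then $\M$ codes, for
each list, which of its sets contain $c$. These codes must agree on the
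hidden entries, and we show that this forces the type of $c$ to be
definable.\medskip

The second construction loosely resembles that of Enayat's truth classes with
approximate disjunctive correctness \cite{Enayat23}. There a structure is
described \textit{inside} a model of $\PA$, so that it obeys every law that
the model can prove about it by induction. External choices are then fed into
it, and the laws survive because each of their instances involves only
finitely many parameters \cite[Theorem 3.3]{Enayat23}. A model cannot define
the diagram of a proper cofinal extension of itself, but it can compute the
\textit{probability} of each statement about a random one. Accordingly we
use internal probability
distributions, which govern finitely many generators at a time. No theorem of
\cite{Enayat23} is needed, but see Remark 4.10(b).\medskip

Several ingredients are borrowed. Random elements over models of
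arithmetic are studied by Kraj\'{\i}\v{c}ek \cite{Krajicek}, and we take the
term `wide' from Hrushovski \cite{Hrushovski}. The standard system is
controlled as in Knight and Nadel \cite{KN}. The hidden entries are modelled
on consistency tests \cite{GS} and on the self-correction of linear functions
\cite{BLR}. Lemma 4.8 is an internal form of Beigel's Nonspeedup Theorem
\cite{BGGO}.

\head{2.~PRELIMINARIES}

Here we fix our terminology, prove two simple lemmas, and state the two
set-theoretic results that we use without proof.

\head{2.1.~Models of Arithmetic}

\entry{2.1.1.~Definition.}Let $\M$ be a nonstandard model of $\PA$ with
universe $M$. All extensions in this paper are elementary, and a set or
function definable in $\M$ is identified with its interpretation in any
extension. Definability allows parameters.

\begin{enumerate}
\item[\textbf{(a)}] $\M(c)$ is the Skolem closure of $M\cup\{c\}$. An
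extension $\N\neq\M$ is \textit{minimal} if $\N=\M(c)$ for all $c\in
N\setminus M$. It is \textit{cofinal} if $M$ is unbounded in $\N$. It
\textit{fills the standard cut} if some nonstandard $d\in N$ is below every
nonstandard element of $\M$.

\item[\textbf{(b)}] A \textit{coded} set is a finite set in the sense of
$\M$, and $|X|$ is its size in $\M$. The standard system $\SSy(\M)$ consists
of the sets $X\cap\omega$ with $X$ coded (equivalently, definable) in $\M$.

\item[\textbf{(c)}] An \textit{interval partition} is a partition of $\omega$
into finite intervals; we identify it with its set of left endpoints. A
\textit{selector} for it is a set with at most one point in each interval.

\item[\textbf{(d)}] A nonempty family $\X\subseteq\mathcal{P}(\omega)$ is
\textit{arithmetically closed} if it contains every set that is arithmetical
in finitely many of its members. A \textit{Q-point} on a Boolean algebra
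$\X\subseteq\mathcal{P}(\omega)$ is an ultrafilter on $\X$ that contains no
finite set and contains a selector for each interval partition in $\X$.
\end{enumerate}

\entry{2.1.2.~Lemma.}\textit{If some minimal extension of $\M$ fills the
standard cut, then there is a Q-point on $\SSy(\M)$.}

\entry{Proof.}Let $d$ fill the cut. By overspill, a formula over $\M$ that
holds of all large standard numbers holds of $d$. Hence the sets
$X\cap\omega$, where $X$ is $\M$-definable and $d\in X$, form an ultrafilter
on $\SSy(\M)$ with no finite members. Given an interval partition in
$\SSy(\M)$, take an $\M$-definable $f$ that sends each standard number to the
left endpoint of its interval. Then $\omega<f(d)\leq d$, so $f(d)\notin M$.
By minimality $d=t(f(d))$ for some $\M$-definable $t$. The set
$\{n\in\omega:n=t(f(n))\}$ is a selector, and it is in the ultrafilter.\eop

\head{2.2.~Probability inside a Model}

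\entry{2.2.1.~Definition.}A \textit{distribution} in $\M$ is a coded set with
a coded assignment of nonnegative $\M$-rational weights whose sum is $1$. A
rational of $\M$ is \textit{infinitesimal} if its absolute value is below
$1/n$ for every standard $n>0$. Given a distribution $\mu$ in $\M$, an
element of an extension of $\M$ is \textit{$\mu$-wide over} $\M$ if it
belongs to no $\M$-definable set of infinitesimal $\mu$-measure.\medskip

All probabilities and expectations below are finite sums computed in a model
of $\PA$, where the inequalities of Markov, Chebyshev and Bessel are
available. The notation $O(\cdot)$ hides a standard constant.

\entry{2.2.2.~Lemma.}\textit{Let $\mu$ be a distribution in $\M$.}

\begin{enumerate}
\item[\textbf{(a)}] \textit{Let $(\nu_u)$ be a coded family of distributions
indexed by the points of $\mu$. If $x$ is $\mu$-wide over $\M$ and $y$ is
$\nu_x$-wide over $\M(x)$, then $(x,y)$ is wide over $\M$ for the
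distribution $\mu(u)\nu_u(v)$.}

\item[\textbf{(b)}] \textit{Let $p$ be a set of formulae over $\M$, no finite
conjunction of which has infinitesimal measure. Then $p$ extends to the
complete type of a $\mu$-wide element. If $\M$ is countable, this type can be
taken arithmetical in $p$ and the elementary diagram of $\M$.}
\end{enumerate}

\entry{Proof.}(a) Suppose $E$ has measure at most $\varepsilon^2$, where
$\varepsilon>0$ is an infinitesimal of $\M$. The set of $u$ whose section
$E_u$ has $\nu_u(E_u)\geq\varepsilon$ has measure at most $\varepsilon$. So
$\nu_x(E_x)<\varepsilon$, and $y\notin E_x$.

(b) Add to $p$ the negations of all formulae of infinitesimal measure. The
result is consistent and arithmetical in the given data, so it has a
completion that is arithmetical in them.\eop

\head{2.3.~Two Results from Set Theory}

A family of infinite subsets of $\omega$ is \textit{groupwise dense} if it is
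closed under infinite subsets and finite changes, and contains a union of
infinitely many intervals of each interval partition. The next theorem says
that $\mathfrak{u}=\aleph_1$ and
$\mathfrak{g}=\mathfrak{d}=2^{\aleph_0}=\aleph_2$ in the Miller model; see
\cite[Section 11.9]{Blass10}, and \cite[Theorem 2.10]{Blass10} for the
description of $\mathfrak{d}$ by partitions.

\entry{2.3.1.~Theorem.}\textit{In some forcing extension of the universe
$2^{\aleph_0}=\aleph_2$ and the following hold.}

\begin{enumerate}
\item[\textbf{(a)}] \textit{Some nonprincipal ultrafilter $\mathcal{V}$ on
$\omega$ has a base $\mathcal{B}$ of size $\aleph_1$.}

\item[\textbf{(b)}] \textit{Any $\aleph_1$ groupwise dense families have a
common member.}

\item[\textbf{(c)}] \textit{Given $\aleph_1$ interval partitions, there is an
interval partition $\Lambda$ such that each of them has an interval contained
in an interval of $\Lambda$.}
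\end{enumerate}

Let $Q$ be the quantifier `there are uncountably many'. The following is a
well-known consequence of Keisler's completeness theorem for
$L_{\omega_1\omega}(Q)$ \cite{Keisler}.

\entry{2.3.2.~Theorem.}\textit{If a sentence of $L_{\omega_1\omega}(Q)$ has a
model in some forcing extension of the universe, then it has a model of
cardinality at most $\aleph_1$.}

\head{3.~THE FIRST CONSTRUCTION}

In this section we build a family with no Q-point. We first find it in a
forcing extension, together with a witness to this property that is simple
enough for Theorem 2.3.2 to apply. For an interval partition $\Pi$ and
$X\subseteq\omega$, let $\Pi[X]$ be the union of the intervals of $\Pi$ that
meet $X$.

\entry{3.1.~Lemma.}\textit{In the extension of Theorem 2.3.1 there are
interval partitions $\Lambda_\xi$ $(\xi<\omega_2)$ such that the sets
$C(\xi,A):=\omega\setminus\Lambda_\xi[A]$, for $A\in\mathcal{B}$, have the
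following properties.}

\begin{enumerate}
\item[\textbf{(a)}] \textit{For each $\xi$ and all sufficiently large
$\zeta$, every selector for $\Lambda_\zeta$ is contained in some $C(\xi,A)$.}

\item[\textbf{(b)}] \textit{Suppose that for each $\eta<\omega_2$ the set
$X_\eta$ is a finite union of sets $C(\xi,A)$ with $\xi>\eta$. Then
$X_\eta\cap X_{\eta'}$ is finite for some $\eta\neq\eta'$.}
\end{enumerate}

\entry{Proof.}We begin with two facts, the first of which is proved by the
method of \cite{BL}.\medskip

\noindent(1) \textit{If $\mathcal{L}$ is a family of infinite sets with
pairwise infinite intersections, then there is $\Pi$ such that
$\Pi[X]\in\mathcal{V}$ for all $X\in\mathcal{L}$.}\medskip

We may assume that for every interval partition some $X\in\mathcal{L}$ misses
infinitely many intervals, as otherwise we are done. For infinite $Z$ let
$\Pi_Z$ be the partition with left endpoints $Z\cup\{0\}$. For
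$A\in\mathcal{B}$ let $\mathcal{G}_A$ consist of those $Z$ such that, for
some $X\in\mathcal{L}$, all but finitely many intervals of $\Pi_Z$ that meet
$X$ also meet $A$. This family is closed under infinite subsets and finite
changes. Given an interval partition, coarsen it so that each interval meets
$A$, take $X\in\mathcal{L}$ missing infinitely many of the new intervals, and
let $Z$ be the union of those it misses. An interval of $\Pi_Z$ that meets
$X$ contains one of the new intervals, so $Z\in\mathcal{G}_A$. Thus
$\mathcal{G}_A$ is groupwise dense.

Take $Z$ in every $\mathcal{G}_A$. Any $X\in\mathcal{L}$ has infinite
intersection with the witness for $Z\in\mathcal{G}_A$, so $\Pi_Z[X]$ meets
$A$. As $A\in\mathcal{B}$ is arbitrary, $\Pi_Z[X]\in\mathcal{V}$.\medskip

\noindent(2) \textit{Given at most $\aleph_1$ interval partitions, there is
$\Lambda$ such that $\Pi[X]\notin\mathcal{V}$ for each of the given $\Pi$ and
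each selector $X$ for $\Lambda$.}\medskip

For each given $\Pi$ and each $A\in\mathcal{B}$, coarsen $\Pi$ so that every
new interval contains two intervals of $\Pi$ that meet $A$. Apply Theorem
2.3.1(c) to these coarsenings. A selector $X$ for the resulting $\Lambda$
misses some interval of $\Pi$ that meets $A$. So $\Pi[X]$ includes no member
of $\mathcal{B}$, which proves (2).\medskip

List all interval partitions as $\Pi_\eta$ $(\eta<\omega_2)$, and obtain
$\Lambda_\xi$ by applying (2) to $\{\Pi_\eta:\eta<\xi\}$. If
$\Lambda_\xi=\Pi_\eta$, $\zeta>\eta$, and $X$ is a selector for
$\Lambda_\zeta$, then $\Lambda_\xi[X]$ is disjoint from some
$A\in\mathcal{B}$. This means that $X\subseteq C(\xi,A)$, so (a) holds.

If (b) fails, let $\Pi=\Pi_\eta$ be given by (1) for the family in question.
Consider $\xi>\eta$ and $A\in\mathcal{B}$. The set $D$ of left endpoints of
$\Lambda_\xi$ is a selector for $\Lambda_\xi$, so
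$A':=A\setminus\Pi[D]\in\mathcal{V}$. An interval of $\Pi$ that meets $A'$
lies within a single interval of $\Lambda_\xi$, and that interval meets $A$.
Hence $\Pi[C(\xi,A)]$ is disjoint from $A'$. Taking a finite union we get
$\Pi[X_\eta]\notin\mathcal{V}$, a contradiction.\eop

\entry{3.2.~Lemma.}\textit{Let $r\subseteq\omega$. In some forcing extension
there are an arithmetically closed $\X$ containing $r$, interval partitions
$\Gamma_\alpha\in\X$, and sets $D_{\alpha,n}\in\X$ $(\alpha<\omega_1$,
$n\in\omega)$ such that:}

\begin{enumerate}
\item[\textbf{(a)}] \textit{every selector for $\Gamma_\alpha$ that belongs
to $\X$ is contained in some $D_{\alpha,n}$;}

\item[\textbf{(b)}] \textit{$D_{\alpha,n}\cap D_{\beta,n}$ is finite whenever
$\alpha\neq\beta$.}
\end{enumerate}

\entry{Proof.}Work in the extension of Theorem 2.3.1. Call
$\Phi\subseteq\omega_2^{\,n}$ \textit{large} if there are unboundedly many
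$\xi_1$ for which there are unboundedly many $\xi_2$, and so on, with
$(\xi_1,\dots,\xi_n)\in\Phi$. Otherwise $\Phi$ is \textit{small}. A union of
$\aleph_1$ small sets is small, and inserting a dummy coordinate preserves
largeness. For finite $F\subseteq\omega_1$ we identify $\omega_2^F$ with
$\omega_2^{|F|}$ by listing $F$ in increasing order. Fix a countable
elementary submodel $H$ of a large $H(\theta)$ that contains $r$,
$\mathcal{B}$ and $\langle\Lambda_\xi:\xi<\omega_2\rangle$.

A \textit{condition} is a triple $(F,\Phi,k)$, where $F\subseteq\omega_1$ is
finite, $\Phi\in H$ is a large subset of $\omega_2^F$, and $k$ is a finite
partial map from $F\times\omega$ to $\mathcal{B}\cap H$, such that
\[
C(t(\alpha),k(\alpha,n))\cap C(t(\beta),k(\beta,n))\text{ is finite}
\]
for all $t\in\Phi$ and all distinct $(\alpha,n),(\beta,n)\in\mathrm{dom}(k)$.
A stronger condition has larger $F$ and $k$, and its set projects into
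$\Phi$.\medskip

We check the countable chain condition. Since $H$ is countable, the
$\Delta$-system lemma shows that any uncountable set of conditions has two
members with domains $R\cup T$ and $R\cup T'$, where $R<T<T'$ and
$T\neq\varnothing$, that correspond to each other under the order
isomorphism. Let $\Phi$ and $k$ belong to the first. For $t\in\omega_2^T$ let
$X(t)$ be the union of the sets $C(t(\alpha),k(\alpha,n))$ with $\alpha\in T$
and $(\alpha,n)\in\mathrm{dom}(k)$. The two conditions are compatible
provided that
\[
\{(s,t,t'):(s,t)\in\Phi,\ (s,t')\in\Phi,\ X(t)\cap X(t')\text{ is finite}\}
\]
is large. It suffices to see that the section of this set at $s$ is large
whenever the section $\Phi_s$ is. If it is not, then for all $t\in\Phi_s$
outside a small set, the $t'\in\Phi_s$ with $X(t)\cap X(t')$ finite form a
small set. We can then recursively choose such points $t_\eta$
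$(\eta<\omega_2)$, with all coordinates of $t_\eta$ above $\eta$, so that the
sets $X(t_\eta)$ have pairwise infinite intersections. This contradicts Lemma
3.1(b). Hence $\omega_1$ is preserved.\medskip

Fix a generic filter. Say that a property of $t\in\omega_2^F$ holds
\textit{generically} if it holds throughout the set of some condition in the
filter whose domain includes $F$. By density and elementarity, every function
in $H$ on $\omega_2^F$ with at most $\aleph_1$ values is generically equal to
a constant in $H$. For $\tau:\omega_2^F\rightarrow\mathcal{P}(\omega)$ in $H$
put
\[
[\tau]=\{n:n\in\tau(t)\text{ generically}\},
\]
and let $\X$ consist of all these sets, as $F$ and $\tau$ vary. An
arithmetical statement holds of $[\tau_1],\dots,[\tau_m]$ iff it holds
generically of $\tau_1(t),\dots,\tau_m(t)$. This follows by induction on the
statement, since least witnesses are generically constant. So $\X$ is
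arithmetically closed, and $r\in\X$.

Let $\Gamma_\alpha=[t\mapsto\Lambda_{t(\alpha+1)}]$. Let
$D_{\alpha,n}=[t\mapsto C(t(\alpha),A)]$ if $k(\alpha,n)=A$ for some
condition in the filter, and $D_{\alpha,n}=\varnothing$ if there is no such
$A$. Then (b) is built into the conditions. For (a), suppose $[\tau]$ is a
selector for $\Gamma_\alpha$. Generically $\tau(t)$ is a selector for
$\Lambda_{t(\alpha+1)}$. Outside a small set, $t(\alpha+1)$ is large enough
relative to $t(\alpha)$ for Lemma 3.1(a) to apply. So generically
$\tau(t)\subseteq C(t(\alpha),A)$ for some $A\in\mathcal{B}$, which can be
taken to be a constant in $H$. Any condition can be strengthened so that
$k(\alpha,n)=A$ for a previously unused $n$. Hence $[\tau]\subseteq
D_{\alpha,n}$ for some $n$.\eop

\entry{3.3.~Theorem.}\textit{Every $r\subseteq\omega$ belongs to an
arithmetically closed family $\X$ of size at most $\aleph_1$ on which there
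is no Q-point.}

\entry{Proof.}The conclusion of Lemma 3.2, with an arbitrary uncountable
index set in place of $\omega_1$, is expressed by a sentence of
$L_{\omega_1\omega}(Q)$ with sorts for numbers, sets and indices. By Theorem
2.3.2 such objects exist in the actual universe, with $|\X|\leq\aleph_1$. A
Q-point on $\X$ would contain a set $D_{\alpha,n(\alpha)}$ for every index
$\alpha$. Two indices have the same $n(\alpha)$, so it would contain a finite
set.\eop

\head{4.~THE SECOND CONSTRUCTION}

Throughout this section $\M_0$ is a countable nonstandard model of $\PA$ with
a fixed enumeration, so that types over $\M_0$ can be regarded as subsets of
$\omega$.

\entry{4.1.~Theorem.}\textit{Let $\X$ be an arithmetically closed family of
size at most $\aleph_1$ that contains the elementary diagram of $\M_0$. Then
$\M_0$ has a cofinal extension $\M$ of cardinality $\aleph_1$ such that
$\SSy(\M)=\X$ and:}

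\begin{enumerate}
\item[\textbf{(a)}] \textit{every proper cofinal extension of $\M$ has a new
element below each nonstandard element of $\M$;}

\item[\textbf{(b)}] \textit{every minimal cofinal extension of $\M$ fills the
standard cut.}
\end{enumerate}

We obtain $\M$ by successively adjoining generators $x_\alpha$
$(\alpha<\omega_1)$. For $F\subseteq\omega_1$ write $x_F=\langle
x_\alpha:\alpha\in F\rangle$, and let $\M_F$ be the model generated by $x_F$
over $\M_0$. In particular $\M_\alpha$ is the model built before stage
$\alpha$. Fix a nonstandard $b_0\in M_0$.

\entry{4.2.~Definition.}At stage $\alpha$, before $x_\alpha$ is adjoined,
$\alpha$ is declared to be a coin or a list.

\begin{enumerate}
\item[\textbf{(a)}] A \textit{coin} $\alpha$ has a label $X_\alpha\in\X$. Its
generator will be a coded subset of $[0,b_0)$ with
$x_\alpha\cap\omega=X_\alpha$.

\item[\textbf{(b)}] Some coins $\gamma$ with empty label are called
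\textit{gauges}, and each of them is assigned an element $a_\gamma\in M_0$.
Put $K_\gamma=1+\min(x_\gamma\cup\{b_0\})$. Let $\Omega_\gamma$ be the coded
group of $K_\gamma$-tuples of subsets of $[0,a_\gamma)$, where $+$ is
coordinatewise symmetric difference.

\item[\textbf{(c)}] A \textit{list} $\alpha$ has a gauge
$\gamma=\gamma(\alpha)<\alpha$ and a \textit{shift}
$w_\alpha\in\Omega_\gamma$ that lies in $M_\alpha$. Its generator will be a
sequence of $K_\gamma^7$ elements of $\Omega_\gamma$. We fix a finite
$s_\alpha\subseteq\alpha$ containing $\gamma$ and an $\M_0$-definable
function that computes $w_\alpha$ from $x_{s_\alpha}$. We arrange that on
every input this function returns an element of the group determined by the
$\gamma$-th argument.

\item[\textbf{(d)}] A set $F$ is \textit{closed} if it is finite and
$s_\alpha\subseteq F$ for every list $\alpha\in F$.
\end{enumerate}

Unions of two closed sets and initial segments of closed sets are closed. By
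induction on its largest element, every finite subset of $\delta$ is
contained in a closed subset of $\delta$.

\entry{4.3.~Definition.}For closed $F$, the \textit{experiment for} $F$ is
the following random procedure, which is coded in $\M_0$. It assigns values
to the members of $F$ in increasing order.

\begin{enumerate}
\item[\textbf{(a)}] A coin receives a uniformly random subset of $[0,b_0)$.

\item[\textbf{(b)}] For a list $\alpha$, compute $K$, $\Omega$ and the shifts
from the values already assigned. Start with $K^7$ independent uniform
elements of $\Omega$. For each earlier list $\beta\in F$ with the same gauge,
\textit{read} the value of $\beta$ at $2K$ independent uniform positions, and
add $w_\beta$ to the last $K$ of the entries read. Then \textit{write} all
the elements so obtained into the new sequence, at distinct positions chosen
uniformly at random. (If there are more than $K^7$ of them, write nothing.
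This cannot happen when $K$ is nonstandard.)
\end{enumerate}

Let $\mu_{F,\delta}$ be the distribution of the values on $F\setminus\delta$
when the experiment is started from the actual values $x_{F\cap\delta}$. It
is coded in $\M_{F\cap\delta}$.\medskip

The generators will satisfy the following requirement.\medskip

\noindent$(\ast)_\alpha$\quad For every closed $F$ with largest element
$\alpha$, $x_\alpha$ is $\mu_{F,\alpha}$-wide over $\M_{F\cap\alpha}$, and
the type of $x_F$ over $\M_0$ belongs to $\X$.\medskip

\noindent By Lemma 2.2.2(a), once this holds for the members of a closed set
$F$ we have:\medskip

\noindent$(\ast\ast)$\quad For every $\delta$, $x_{F\setminus\delta}$ is
$\mu_{F,\delta}$-wide over $\M_{F\cap\delta}$.\medskip

For a gauge $\gamma$, the number $K_\gamma$ is nonstandard because
$X_\gamma=\varnothing$. The event $K_\gamma>b$ has probability at most
$2^{-b}$, so $(\ast)_\gamma$ puts $K_\gamma$ below every nonstandard element
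of $\M_\gamma$. For closed $R$ let $\kappa_R$ be the largest of $1/b_0$ and
the numbers $1/K_\gamma$ for gauges $\gamma\in R$. It is an infinitesimal of
$\M_R$.

\entry{4.4.~Definition.}Let $R\subseteq F$ be closed. An
\textit{$(F,R)$-sample} is a sequence $S$ of independent random elements of
the following kind. Each is obtained by reading the actual sequence $x_\beta$
at a uniform position, for some list $\beta\in F\setminus R$ with
$\gamma(\beta)\in R$, and possibly adding $w_\beta$. Each $\beta$ is used
$O(K_{\gamma(\beta)})$ times, and the pattern telling which list is used at
each coordinate, and whether the shift is added, is coded in $\M_R$. We write
$S^\circ$ for the corresponding sequence of independent uniform elements of
the same groups.\medskip

Samples arise as follows. Suppose $R\subseteq F\subseteq\delta$ are closed,
$T$ is disjoint from $\delta$, and $R\cup T$ is closed. Then $F\cup T$ is
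closed. If a list in $T$ has the same gauge as a list in $F$, then that gauge
is in $R$. So when the experiment for $F\cup T$ is started from $x_F$:\medskip

\noindent$(\dagger)$\quad The elements that the lists in $T$ take from the
lists in $F\setminus R$ form an $(F,R)$-sample $S$, and the outcome is
produced from $S$ by a random procedure coded in $\M_R$. Replacing some
coordinates of $S$ by independent uniform elements has the same effect on the
distribution as not writing them at all. In particular the input $S^\circ$
yields $\mu_{R\cup T,\delta}$.\medskip

\noindent The second sentence holds because such an element overwrites an
entry that was itself uniform and independent of all the others.

In the next two lemmas $R\subseteq F$ are closed, $(\ast)_\alpha$ holds for
all $\alpha\in F$, and $S$ is an $(F,R)$-sample.

\entry{4.5.~Lemma.}\textit{If $\Phi$ is a $[0,1]$-valued function coded in
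$\M_R$, then $|\E\Phi(S)-\E\Phi(S^\circ)|\leq\kappa_R$.}

\entry{Proof.}Suppose first that $F\setminus R$ consists of a single list
$\beta$. Let $K=K_{\gamma(\beta)}$ and $\Omega=\Omega_{\gamma(\beta)}$. We
prove the bound $K^{-2}$. Since $w_\beta\in M_R$, we can absorb the shifts
into $\Phi$ and add dummy coordinates, so that $S$ consists of $n$ unshifted
entries of $x_\beta$, where $n$ is a standard multiple of $K$. Write $\Phi$
as an $\M_{F\cap\beta}$-definable function of $x_{R\setminus\beta}$ all of
whose values are maps from $\Omega^n$ to $[0,1]$.

Run the experiment for $F$ starting from $x_{F\cap\beta}$. An outcome
determines a map $\Phi$ and a value $h$ for $\beta$. Let
$\Phi_0=\Phi-\E\Phi(S^\circ)$, and let $\Delta$ be the average of $\Phi_0$
over $n$ entries of $h$ taken at independent uniform positions. Then
\[
\E\Delta^2=\E\,\Phi_0(S_1)\Phi_0(S_2),
\]
where $S_1$ and $S_2$ are read from $h$ at $2n$ independent uniform
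positions. The experiment itself reads or writes only $O(K)$ positions of
$h$. Except with probability $O(K^2/K^7)$, our $2n$ positions differ from
these and from each other.

Fix any choice of all the positions for which this is so. Since $R$ is
closed, the values on $R$ depend on $h$ only through the entries that the
experiment reads. Hence $S_1$ and $S_2$ are uniform, and are independent of
each other and of $\Phi$. The conditional expectation of
$\Phi_0(S_1)\Phi_0(S_2)$ is therefore $0$. It follows that
$\E\Delta^2=O(K^{-5})$, so $|\Delta|>K^{-2}$ has probability $O(1/K)$. By
$(\ast\ast)$ the actual generators satisfy $|\Delta|\leq K^{-2}$.

In general, list $F\setminus R$ as $\beta_1<\dots<\beta_k$. The sets
$R_i=R\cup\{\beta_1,\dots,\beta_i\}$ are closed. For $i=k,\dots,1$ in turn,
replace the coordinates of $S$ that come from $\beta_i$ (if there are any) by
uniform ones. At step $i$ the average of $\Phi$ over the other coordinates is
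a function coded in $\M_{R_{i-1}}$. By the first case the expectation changes
by at most $\kappa_R^2$. As $k$ is standard, $k\kappa_R^2\leq\kappa_R$.\eop

Lemma 4.5 concerns tests coded in $\M_R$. We shall also need to bound the
probability of an individual output, which need not lie in $M_R$.

\entry{4.6.~Lemma.}\textit{Write $S=(z,S')$, where $z$ is one coordinate of
$S$ or a dummy constant. Consider a random procedure coded in $\M_R$. For
each value of $z$, let $p_z$ and $q_z$ be the distributions of its output on
the inputs $(z,S')$ and $(z,S'^{\circ})$, respectively. Then, with $z$
distributed as in $S$,}
\[
\E_z\sum_y\frac{p_z(y)^2}{q_z(y)+\kappa_R}\leq 2.
\]

\entry{Proof.}Let $\pi_{z,s}$ be the output distribution on the input
$(z,s)$, and put
\[
\Phi(z,s_1,s_2)=\kappa_R\sum_y
\frac{\pi_{z,s_1}(y)\,\pi_{z,s_2}(y)}{q_z(y)+\kappa_R}.
\]
This function is coded in $\M_R$ and takes values in $[0,1]$. On uniform
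inputs its expectation is $\kappa_R\,\E_z\sum_y
q_z(y)^2/(q_z(y)+\kappa_R)\leq\kappa_R$. On the sample formed by $z$ and two
independent copies of $S'$, its expectation is $\kappa_R$ times the quantity
to be bounded. Now apply Lemma 4.5.\eop

\entry{4.7.~Lemma.}\textit{Suppose $(\ast)_\beta$ holds for all
$\beta<\alpha$. However $\alpha$ is declared, a generator $x_\alpha$ as in
Definition 4.2 can be adjoined to $\M_\alpha$ so that $(\ast)_\alpha$ holds.}

\entry{Proof.}Suppose $R\subseteq F\subseteq\alpha$ are closed and
$R\cup\{\alpha\}$ is closed. By $(\dagger)$ and Lemma 4.5, every
$\M_R$-definable set $E$ satisfies
\begin{equation}
|\mu_{F\cup\{\alpha\},\alpha}(E)-\mu_{R\cup\{\alpha\},\alpha}(E)|
\leq\kappa_R. \tag{1}
\end{equation}
Write $\alpha$ as the union of closed sets $F_0\subseteq F_1\subseteq\cdots$
such that $F_0\cup\{\alpha\}$ is closed, and let
$\mu_n=\mu_{F_n\cup\{\alpha\},\alpha}$. Naming elements by Skolem terms, we
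see that the elementary diagram of $\M_{F_n}$ is in $\X$.

We choose complete types $p_0\subseteq p_1\subseteq\cdots$ in $\X$ such that
$p_n$ is the type of a $\mu_n$-wide element over $\M_{F_n}$. Lemma 2.2.2(b)
provides $p_0$. If $\alpha$ is a coin we include in $p_0$ the formulae
expressing $x\cap\omega=X_\alpha$; any finitely many of them have positive
standard probability. Given $p_n$, (1) shows that none of its formulae has
infinitesimal $\mu_{n+1}$-measure, so Lemma 2.2.2(b) provides $p_{n+1}$.

Let $x_\alpha$ realize $\bigcup_np_n$. If $R\subseteq\alpha$ and
$R\cup\{\alpha\}$ is closed, take $n$ with $R\subseteq F_n$. Then (1) gives
the required wideness over $\M_R$, and the type of $x_{R\cup\{\alpha\}}$ is
computable from $p_n$.\eop

The last lemma does not depend on the construction. Suppose $\M\prec\N$,
$c\in N$, and $c<a\in M$. For a sequence $u$ of subsets of $[0,a)$ that is
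coded in $\M$, let $\chi(u)$ be the binary string in $\N$ whose $i$-th bit is
$1$ iff $c\in u_i$.

\entry{4.8.~Lemma.}\textit{Suppose $K\in M$, and every binary string in $\N$
of length at most $2^K$ belongs to $M$. Suppose $L$ is an $\M$-definable
function such that $|L(w)|\leq K$ and $\chi(w)\in L(w)$ for every $K$-tuple
$w\in M$ of subsets of $[0,a)$. Then $c\in M$.}

\entry{Proof.}Work in $\M$. A \textit{node} is a pair $(u,y)$, where $u$ is a
sequence of subsets of $[0,a)$ and $y$ is a binary string, both of some
length $n\leq K$. It is \textit{tight} if for every $K$-tuple $w$ extending
$u$, at most $K-n$ members of $L(w)$ extend $y$. When $n<K$, a set $v$
\textit{splits} the node if for every $K$-tuple $w$ extending $u^\frown v$,
both $y^\frown0$ and $y^\frown1$ have extensions in $L(w)$.

Build a tree from the empty node. If some set splits $(u,y)$, take the least
such $v$ and give $(u,y)$ the children $(u^\frown v,y^\frown0)$ and
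$(u^\frown v,y^\frown1)$. By induction every node of the tree is tight. Fewer
than $2^K$ sets occur in the tree, so the record of which of them contain $c$
belongs to $M$. Following this record in $\M$ we reach a leaf $(u,y)$ with
$y=\chi(u)$. Its length is less than $K$, by tightness and the hypothesis on
$L$. Since no set splits it, for every $v$ in $M$ we have
\[
c\in v\iff y^\frown1\text{ has an extension in }L(w)\text{ for every
$K$-tuple $w$ extending }u^\frown v.
\]
The right side is definable in $\M$. So there is a least $e\in M$ with
$c\in[0,e]$, and $c=e$.\eop

\entry{Proof of Theorem 4.1.}Adjoin the generators by Lemma 4.7, and let
$\M=\M_{\omega_1}$. By the usual bookkeeping we arrange that:

\begin{itemize}
\item every member of $\X$ is the label of a coin;

\item for every $a\in M_0$ there are uncountably many gauges $\gamma$ with
$a_\gamma=a$;

\item for every gauge $\gamma$ and every $w\in\Omega_\gamma$ in $M$, there
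are uncountably many lists with gauge $\gamma$ and shift $w$.
\end{itemize}

Each generator is bounded by an element of $M_0$, so $\M$ is a cofinal
extension of $\M_0$. The $K_\gamma$ are distinct, so $|M|=\aleph_1$. The
coins ensure that $\X\subseteq\SSy(\M)$. Each set in $\SSy(\M)$ is computable
from the type of some $x_F$ with $F$ closed, so $\SSy(\M)=\X$.

Now let $\N$ be a proper cofinal extension of $\M$. Fix $c\in N\setminus M$
and $a\in M_0$ with $c<a$. Let $U$ be the collection of subsets of $[0,a)$
coded in $\M$ that contain $c$. Call $\delta<\omega_1$ \textit{good} if
$(\M_\delta,\omega,U\cap M_\delta)\prec(\M,\omega,U)$. The good ordinals
include a closed unbounded set.\medskip

\noindent PART (a). Suppose $\N$ has no new element below some nonstandard
$b\in M$. Choose a gauge $\gamma$ with $a_\gamma=a$ and $b\in M_\gamma$, and
write $K=K_\gamma$ and $\Omega=\Omega_\gamma$. As $K$ is below every
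nonstandard element of $\M_\gamma$, overspill shows that all binary strings
of length at most $2^K$ have codes below $b$. So those in $\N$ belong to $M$.
In particular $\chi$ is an external homomorphism from $\Omega$ to the group
$\{0,1\}^K$ of $\M$. Also, for each list $\beta$ with gauge $\gamma$, the
sequence $m_\beta=\langle\chi(x_\beta(i)):i<K^7\rangle$ belongs to $M$. We
shall find a function $L$ as in Lemma 4.8.

Choose a good $\delta>\gamma$ such that, for every $w\in\Omega$ in
$M_\delta$, the lists with gauge $\gamma$ and shift $w$ are unbounded in
$\delta$. Fix a list $\alpha\geq\delta$ with gauge $\gamma$, and a closed $G$
with $\alpha\in G$ and $m_\alpha\in M_G$. Put $R=G\cap\delta$ and
$T=G\setminus\delta$. Write $m_\alpha$ as an $\M_R$-definable function of
$x_T$ whose values are always sequences of $K^7$ members of $\{0,1\}^K$. When
an experiment assigns values to $T$, let $h$ be the value of $\alpha$, and
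let $m$ be the resulting value of this function.

For $z\in\Omega$, run the experiment for $G$ starting from $x_R$, with one
change: $z$ is added to the elements written into $h$. Let $q_z$ be the
distribution of $m(i)$, where $i$ is the position at which $z$ is written.
For $w\in\Omega$ define a distribution on $\{0,1\}^K$ by
\[
Q_w(y)=\frac{1}{|\Omega|}\sum_{z\in\Omega}\sum_{y'}q_z(y')\,q_{z+w}(y'+y).
\]
The families $(q_z)$ and $(Q_w)$ are coded in $\M_R$.\medskip

\noindent\textit{Claim. For every $w\in\Omega$ in $M_\delta$, the number
$Q_w(\chi(w))$ is not infinitesimal.}\medskip

Since $\delta$ is good, $\chi(w)\in M_\delta$. Take a list $\beta<\delta$
with gauge $\gamma$ and shift $w$ such that $R\subseteq\beta$ and $\chi(w)\in
M_\beta$. Again by goodness, $m_\beta\in M_\delta$. Take a closed
$F\subseteq\delta$ with $R\cup\{\beta\}\subseteq F$, $m_\beta\in M_F$, and
$\chi(w)\in M_{F\cap\beta}$. Let $Z$ consist of the entries of $x_\beta$ and
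their translates by $w$. The restriction of $\chi$ to $Z$ is coded in $\M_F$.

Run the experiment for $F\cup T$ starting from $x_F$, and let $A$ be the
event
\[
m(i)=\chi(h(i))\text{ for every $i$ such that }h(i)\in Z.
\]
This event is coded in $\M_F$ and is true of the actual generators. By
$(\ast\ast)$, $\Pr(A)\geq\varepsilon$ for some standard rational
$\varepsilon>0$.

The list $\alpha$ takes $K$ unshifted entries $z_1,\dots,z_K$ from $x_\beta$.
They are independent, so by Bessel's inequality the variances of the random
variables $\Pr(A\mid z_j)$ have sum at most $1$. Let $z$ be one of the $z_j$
for which the variance is at most $1/K$. By Chebyshev's inequality,
$\Pr(A\mid z)\geq\varepsilon/2$ except with infinitesimal probability.

Apply Lemma 4.6 to the sample in $(\dagger)$, the coordinate $z$, and the
procedure that outputs $m(i)$ for the position $i$ at which $z$ is written.
By $(\dagger)$, the distribution $q_z$ of that lemma is the $q_z$ defined
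above. Moreover $p_z(\chi(z))\geq\Pr(A\mid z)$. By Markov's inequality,
\[
p_z(\chi(z))^2\leq20\,\bigl(q_z(\chi(z))+\kappa_R\bigr)
\]
with probability at least $9/10$. Put $\eta=\varepsilon^2/100$. We conclude
that for more than three quarters of the positions $l$, the entry
$z=x_\beta(l)$ satisfies $q_z(\chi(z))\geq\eta$.

The same argument applies to the $K$ shifted entries. It shows that for more
than three quarters of the positions $l$, the entry $z=x_\beta(l)$ satisfies
$q_{z+w}(\chi(z)+\chi(w))\geq\eta$. Hence the function
\[
\Psi(z)=\sum_{y}q_z(y)\,q_{z+w}(y+\chi(w))
\]
has average at least $\eta^2/2$ over the entries of $x_\beta$. Now $\Psi$ is
$[0,1]$-valued and coded in $\M_{F\cap\beta}$, and its average over $\Omega$
is $Q_w(\chi(w))$. By Lemma 4.5 for the closed sets $F\cap\beta\subseteq
F\cap(\beta+1)$, the two averages differ by an infinitesimal. This proves the
Claim.\medskip

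Let $L(w)=\{y:Q_w(y)\geq1/K\}$, so that $|L(w)|\leq K$. By the Claim,
$\chi(w)\in L(w)$ for all $w\in\Omega$ in $M_\delta$. Since $\delta$ is good,
the same holds for all $w\in\Omega$ in $M$. Lemma 4.8 now gives $c\in M$, a
contradiction.\medskip

\noindent PART (b). Suppose $\N$ is minimal. Given a nonstandard $b\in M$,
part (a) provides a new element below $b$, and $c$ is its image under an
$\M$-definable function. So $U$ has a member of size at most $b$.

Fix a good $\delta$, a gauge $\gamma\geq\delta$, and $X\in U$ with $|X|\leq
K_\gamma$. Thus $|X|$ is below every nonstandard element of $\M_\delta$. Take
a closed $G$ with $X\in M_G$, and put $R=G\cap\delta$ and
$T=G\setminus\delta$. Write $X=f(x_T)$, where $f$ is $\M_R$-definable and all
its values are nonempty coded sets. Consider the procedure that applies $f$
to the values assigned to $T$ and outputs a uniformly random member of the
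resulting set. Let $q$ be the distribution of its output under
$\mu_{G,\delta}$. For $j\geq1$ put
\[
E_j=\{y:q(y)\geq1/j\}.
\]
These sets increase with $j$, and $|E_j|\leq j$. We claim that $c\in E_j$ for
every nonstandard $j\in M$.

Suppose not. Then there are nonstandard $j$ and $b$, and $Y\in U$, such that
\[
b^5\leq j\leq1/\kappa_R,\qquad|Y|\leq b,\qquad Y\cap E_j=\varnothing.
\]
As $\delta$ is good, they can be found in $M_\delta$, and hence in $M_F$ for
some closed $F$ with $R\subseteq F\subseteq\delta$. Let $p$ be the
distribution of the output under $\mu_{F\cup T,\delta}$. By $(\dagger)$ and
Lemma 4.6, with $z$ a dummy constant, each $y\in Y$ satisfies
\[
p(y)^2\leq2\,(q(y)+\kappa_R)\leq4/j.
\]
So under $\mu_{F\cup T,\delta}$, the probability that the value of $f$ has
size at most $b$ and meets $Y$ is at most
\[
b\sum_{y\in Y}p(y)\leq2b^2/\sqrt{j}\leq2/\sqrt{b},
\]
which is infinitesimal. But the actual value $X$ has size at most $b$, and it
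meets $Y$ because both sets are in $U$. This contradicts $(\ast\ast)$ and
proves the claim.

In $\N$, let $d$ be least such that $c\in E_d$. By the claim, $d$ is below
every nonstandard element of $\M$. For standard $j$ the set $E_j$ has
standard size, so all its members are in $M$. Hence $d$ is nonstandard, and
$\N$ fills the standard cut.\eop

The two constructions combine to answer the question of Kossak and Schmerl.

\entry{4.9.~Theorem.}\textit{Every countable nonstandard model of $\PA$ has a
cofinal extension of cardinality $\aleph_1$ that has no minimal cofinal
extension.}

\entry{Proof.}Apply Theorem 3.3 to the elementary diagram of the given model
to obtain $\X$, and let $\M$ be as in Theorem 4.1. A minimal cofinal
extension of $\M$ would fill the standard cut. By Lemma 2.1.2 there would
then be a Q-point on $\SSy(\M)=\X$, and there is none.\eop

\entry{4.10.~Remark.}

\begin{enumerate}
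\item[\textbf{(a)}] Cofinal extensions preserve recursive saturation
\cite{SS}. So every completion of $\PA$ has a recursively saturated model of
cardinality $\aleph_1$ all of whose minimal extensions are end extensions.

\item[\textbf{(b)}] The ultrafilter $U$ in the proof of Theorem 4.1 can be
viewed as a truth predicate for statements about $c$. By analogy with
\cite{Enayat23}, call it disjunctively correct up to $b$ if, whenever the
union of a coded family of $b$ sets is in $U$, one of those sets is in $U$.
This says exactly that $\M(c)$ has no new element below $b$. Thus Theorem
4.1(a) says that over $\M$ no unrealized bounded type is disjunctively
correct up to any nonstandard number.
\end{enumerate}

\entry{4.11.~Question.}Is it provable in $\mathsf{ZFC}$ that for every
uncountable cardinal $\lambda$ there is a model of $\PA$ of cardinality
$\lambda$ with no minimal cofinal extension? Our proof of Lemma 4.7 uses the
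countability of $\alpha$.

\end{document}
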